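\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\renewcommand{\labelenumi}{\S\theenumi.}
\newcommand{\bN}{\mathsf N}
\newcommand{\bE}{\mathsf E}
\newcommand{\bS}{\mathsf S}
\newcommand{\bW}{\mathsf W}

\begin{document}

\title[The DW spin-$k/2$ determinant]
{A direct proof of the higher spin domain wall determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of the Caradoc--Foda--Kitanine
determinant formula for spin-$k/2$ vertex models with domain wall
boundaries. It uses neither the Yang--Baxter equation nor the
spin-$1/2$ result.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}\label{introduction}

In \cite{cfk}, Caradoc, Foda and Kitanine expressed the partition
function of the spin-$k/2$ vertex model, on an $L\times L$ lattice with
domain wall (DW) boundary conditions, as a determinant of size $kL$.
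The case $k=1$ is due to Korepin \cite{korepin} and Izergin
\cite{izergin}. In \cite{fb}, Fonseca and Balogh gave an operator form
of the argument of \cite{cfk}, which is the shortest version known to us.
Both versions rest on two theorems. One is the Izergin--Korepin formula,
whose standard proof combines the Yang--Baxter equation, the freezing of
a corner, and interpolation (see \cite{kuperberg}). The other is the
fusion theorem \cite{krs,djkmo}, a second application of the Yang--Baxter
equation, which allows a $k\times k$ block inside a spin-$1/2$ lattice
to be replaced by a single vertex.

In this note, we do without both theorems. In words, we attach an
explicit wave function to each staircase cut through the lattice, and
move the cut from one side to the other. On one side the wave function
is the determinant, and on the other it selects the DW boundary condition.
It does not distinguish the $k$ parallel bonds that fusion merges into
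one, so the same argument serves for every spin. The only tools are a
three-term identity for $\sinh$ and one polynomial interpolation.

The ingredients have a history. In \cite{baxter}, Baxter identified
six vertex partition functions with fixed boundaries as Bethe wave
functions. Ours is a weight function of Tarasov and Varchenko, and steps
\S2 and \S3 of the proof are elementary cases of its $R$-matrix property
and its triangularity \cite{tv1,tv2,rtv}. Induction on a domain, one vertex
at a time, is used for stochastic models in \cite{bk}. The identity in
step \S5 is known \cite{kmt,bpz}, and we prove it by Izergin's
interpolation, applied to two explicit functions (compare also
\cite[appendix A]{fm}). What we have not seen elsewhere is the use of
step \S1 to apply these ideas directly to the fused lattice, with no
fusion theorem. None of the cited results is assumed.

Sections \ref{models} and \ref{fusion} define the model. Section
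\ref{motivation} explains the idea and states the formula, and section
\ref{proof} proves it. Section \ref{example} checks the conventions
at spin 1. An appendix collects the factors in front of the determinant.

\section{Vertex models}\label{models}

\subsection*{Definitions related to the lattice}

Fix positive integers $k$ and $L$. The lattice has $L$ rows, with
rapidities $x_1,\dots,x_L$ counted upwards, and $L$ columns, with
rapidities $y_1,\dots,y_L$ counted from the left.

\noindent{\bf A configuration} puts $m\in\{0,\dots,k\}$ particles on
each bond, so that the spin of the bond is $m-k/2$. Particles move up and
to the right, and are conserved: if the left, lower, right and upper bonds
of a vertex carry $\alpha,\beta,\gamma,\delta$ particles, then
$\alpha+\beta=\gamma+\delta$.

\noindent{\bf The weight} of this vertex, in row $i$ and column $j$, is
written $R_{\alpha\beta}^{\gamma\delta}(u_{ij})$, where $u_{ij}=y_j-x_i$.

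\noindent{\bf DW boundary conditions} put $k$ particles on every bond
of the left and upper boundaries, and none on the lower and right
boundaries.

\noindent{\bf The partition function} $Z^{k/2}_L$ is the sum, over DW
configurations, of the product of the $L^2$ vertex weights.

\subsection*{Brackets}

Put $[x]=\sinh(\lambda x)$ and $[x]_m=[x][x-1]\cdots[x-m+1]$, with
$[x]_0=1$. We take $\lambda$ and the rapidities to be generic. This loses
nothing, as the result is an identity of meromorphic functions. From
$2[p][q]=\cosh\lambda(p+q)-\cosh\lambda(p-q)$ we get
\begin{equation}\label{three}
[p+r][q+r]=[p][q]+[r][p+q+r].
\end{equation}

\subsection*{The spin-$1/2$ weights}

For $k=1$, a vertex has weight $[u+1]$ if its bonds are all empty or all
occupied, $[u]$ if a single particle goes straight through it, and $[1]$
if a single particle turns at it.

\section{Fusion}\label{fusion}

\subsection*{Definitions related to blocks}

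\noindent{\bf The stack} of $z$ is the decreasing sequence
$z+k-1,\dots,z+1,z$.

\noindent{\bf A block} is a $k\times k$ spin-$1/2$ lattice whose rows,
from top to bottom, carry the stack of $x$, and whose columns, from left
to right, carry the stack of $y$.\footnote{The figures of \cite{cfk} draw
the column stacks in the opposite order. The order used here is the one
that gives the spin-1 model tabulated there. See section \ref{example}.}

\noindent{\bf A bundle} is the set of $k$ parallel bonds on one side of
a block.

\subsection*{The spin-$k/2$ weights}

As in \cite{djkmo,cfk}, the weight $R_{\alpha\beta}^{\gamma\delta}(u)$,
with $u=y-x$, is defined as follows.

\begin{enumerate}
\item Fix one \emph{representative} arrangement of $\gamma$ particles on
the right bundle of the block, and of $\delta$ particles on the upper
bundle.
\item Add up the weights of all configurations of the block that have this
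arrangement, with $\alpha$ particles anywhere on the left bundle and
$\beta$ anywhere on the lower bundle.
\item Divide by $\nu(u)=\prod_{p=0}^{k-1}[u+p]_{k-1}$.
\end{enumerate}

\subsection*{Remarks}

The fusion theorem says that the weights do not depend on the
representatives. We shall not need this, because the proof works for any
choice. The weights are often symmetrized by a factor
$g_\gamma g_\delta/(g_\alpha g_\beta)$. Such factors cancel in every DW
configuration, and do not affect $Z^{k/2}_L$.

\section{The spin-$k/2$ determinant: Motivation}\label{motivation}

Replace every vertex by its block. This gives the \emph{fine lattice}, of
size $n=kL$. Call its row rapidities $\xi_1,\dots,\xi_n$ from top to
bottom, and its column rapidities $\eta_1,\dots,\eta_n$ from left to right.
Each bond of the original lattice has become a bundle.

Fused weights are awkward to compose, since a bundle is held fixed for the
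block that it leaves, but is summed over for the block that it enters.
The difficulty disappears if we propagate a function that does not depend
on where the particles sit within a bundle. Here is such a function.

\subsection*{Definitions related to cuts}

\noindent{\bf The function of a bond} $e$ of the fine lattice, on a line
of rapidity $z_e$, is
\begin{equation}\label{bond}
f_e(w)=\frac{[1]}{[z_e-w+1]}\prod_{z}\frac{[z-w]}{[z-w+1]},
\end{equation}
with common factors cancelled. Here $z$ runs over the rapidities of the
rows strictly above, and the columns strictly to the left of, the midpoint
of $e$.

\noindent{\bf A cut} is a path through the faces of the fine lattice,
from the outer upper left corner to the outer lower right corner, made of
steps down and to the right. It crosses $2n$ bonds, one on each line.

\noindent{\bf A state} $\sigma$ of a cut is a choice of $n$ of these bonds
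to be occupied. We list them as $e_1,\dots,e_n$, in their order along the
cut.

\noindent{\bf The wave function} of a state is
\begin{equation}\label{wave}
\Psi(\sigma)=\sum_{(w_1,\dots,w_n)}\
\prod_{s<t}\frac{[w_s-w_t+1]}{[w_s-w_t]}\ \prod_{s=1}^{n}f_{e_s}(w_s),
\end{equation}
where the sum is over the $n!$ orderings of $\xi_1,\dots,\xi_n$.

\subsection*{The formula}

Let $M$ be the $kL\times kL$ matrix, and $\kappa$ the constant, given by
\[
M_{(i,p),(j,q)}=\frac{[1]}{[y_j-x_i+q-p+1]_2},
\qquad
\kappa=\prod_{p\ne q}[p-q],
\]
where $1\le i,j\le L$ and $0\le p,q\le k-1$. We shall prove that, for all
$k$ and $L$,

\medskip
\noindent\fbox{\begin{minipage}{0.97\textwidth}
\begin{equation}\label{main}
Z^{k/2}_L=
\frac{\displaystyle\prod_{1\le i,j\le L}\ \prod_{p=1}^{k}[y_j-x_i+p]_{k+1}}
{\displaystyle\kappa^{L}\prod_{1\le i<j\le L}\ \prod_{p=0}^{k-1}
[x_j-x_i+p]_k\,[y_i-y_j+p]_k}\ \det M .
\end{equation}
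\end{minipage}}
\medskip

\noindent This is the main result of \cite{cfk}.\footnote{There, the
rapidity independent factor is absorbed into the normalization of the
partition function, in the appendix. We keep $\kappa^L$, so that
\eqref{main} is exact for the weights of section \ref{fusion}.}

\section{The spin-$k/2$ determinant: Proof}\label{proof}

\begin{enumerate}

\item {\bf All bonds of a bundle have the same function.}
If $e'$ follows $e$ in a bundle, then $z_{e'}=z_e-1$, so
\[
\frac{f_{e'}(w)}{f_e(w)}=\frac{[z_e-w]}{[z_{e'}-w+1]}=1 .
\]
Hence, \emph{on a cut that enters no block, $\Psi$ depends only on the
number of particles in each bundle}.

The same cancellation makes the row factors of any $f_e$ telescope. The
stack of $x_i$ leaves at most the denominator $[x_i-w+k]$, and if it lies
entirely above $e$ it contributes $[x_i-w]/[x_i-w+k]$. In particular, every
$f_e$ is finite at every $\xi_s$, and \eqref{wave} is well defined.

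\medskip
\item {\bf Moving the cut across a vertex.}
Take a vertex of the fine lattice, with row rapidity $\xi$, column rapidity
$\eta$ and $u=\eta-\xi$. Name its bonds $\bN,\bE,\bS,\bW$ by the compass.
Let $\sigma$ be a state of a cut through $\bN,\bE$, and move the cut so that
it passes through $\bW,\bS$ instead.

\begin{center}
\setlength{\unitlength}{0.8mm}
\begin{picture}(90,36)(-5,-1)
\put(3,17){\line(1,0){24}}
\put(15,5){\line(0,1){24}}
\multiput(9,23)(1.5,0){9}{\circle*{0.7}}
\multiput(21,23)(0,-1.5){9}{\circle*{0.7}}
\put(13.5,30){$\bN$}
\put(28,15.5){$\bE$}
\put(36,16){$\longrightarrow$}
\put(54,17){\line(1,0){24}}
\put(66,5){\line(0,1){24}}
\multiput(60,23)(0,-1.5){9}{\circle*{0.7}}
\multiput(60,11)(1.5,0){9}{\circle*{0.7}}
\put(48.5,15.5){$\bW$}
\put(64.8,0.5){$\bS$}
\end{picture}
\end{center}

\noindent We claim that
\begin{equation}\label{local}
[u+1]\,\Psi(\sigma)=\sum_{\sigma'}
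(\text{weight of the vertex})\ \Psi(\sigma'),
\end{equation}
where $\sigma'$ runs over the states of the new cut that agree with
$\sigma$ on the bonds common to both cuts.

If $\bN$ and $\bE$ are empty, there is nothing to prove. Otherwise, put
$h(w)=f_{\bW}(w)/[\eta-w+1]$, which is finite at every $\xi_s$. By
\eqref{bond},
\[
(f_{\bW},f_{\bS},f_{\bN},f_{\bE})
=h(w)\,\bigl([\eta-w+1],\,[\xi-w],\,[\xi-w+1],\,[\eta-w]\bigr).
\]
Equation \eqref{three}, at $(p,q,r)=(u,\xi-w,1)$ and $(1,\xi-w,u)$, gives
\[
[u+1]f_{\bN}=[u]f_{\bS}+[1]f_{\bW},\qquad
[u+1]f_{\bE}=[1]f_{\bS}+[u]f_{\bW}.
\]
As $\Psi$ is linear in each $f_{e_s}$, this is \eqref{local} when exactly
one of $\bN,\bE$ is occupied. If both are occupied, say $e_s=\bN$ and
$e_{s+1}=\bE$, we need $\Psi(\sigma)=\Psi(\sigma')$. Write
$(v,w)=(w_s,w_{s+1})$. Equation \eqref{three}, at $(w-v+1,u,\xi-w)$, gives
\[
f_{\bN}(v)f_{\bE}(w)-f_{\bW}(v)f_{\bS}(w)=[u]\,h(v)h(w)\,[w-v+1].
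\]
In \eqref{wave} this is multiplied by $[v-w+1]/[v-w]$, which makes it
antisymmetric in $v,w$. The product of the remaining factors is symmetric
in $v,w$. So the terms of $\Psi(\sigma)-\Psi(\sigma')$ cancel in pairs.

\medskip
\item {\bf The left and lower boundaries.}
On the cut along these boundaries, \emph{$\Psi$ is $1$ for the DW state
and $0$ for every other state}.

To see this, number the bonds $1,\dots,2n$ along the cut, so that bond
$s\le n$ is on the row $\xi_s$. A term of \eqref{wave} assigns each $\xi_s$
to an occupied bond $\pi(s)$. In a non-zero term, $\pi(s)\le s$, by downward
induction on $s$. Indeed, if $\xi_s$ ends its stack, then $\xi_s$ is one
of the $x_i$, and by \S1 the functions of all bonds after bond $s$ vanish
at $\xi_s$. If not, then $[\xi_{s+1}-\xi_s+1]=0$, so $\xi_{s+1}$ cannot
precede $\xi_s$, and $\pi(s)<\pi(s+1)\le s+1$.

As $\pi$ is injective, $\pi(s)=s$ for all $s$. Thus the state is DW, and
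only the term $w_s=\xi_s$ survives. This term equals $1$, because
$f_{e_t}(\xi_t)=\prod_{s<t}[\xi_s-\xi_t]/[\xi_s-\xi_t+1]$.

\medskip
\item {\bf Moving the cut across the lattice.}
Take a cut that enters no block, and runs along the upper and right sides
of the block $(i,j)$, with $\delta$ and $\gamma$ particles there. By \S1,
we may put these particles in their representative arrangement without
changing $\Psi$. Apply \eqref{local} to the $k^2$ vertices of the block,
row by row from the top, and from right to left in each row. The factors on
the left of \eqref{local} multiply to
\[
\prod_{p=0}^{k-1}[u_{ij}+p+1]_k=[u_{ij}+k]_k\ \nu(u_{ij}).
\]
On the right we get a sum over configurations of the block. By \S1 again,
the value of $\Psi$ in each term depends only on the numbers $\alpha,\beta$
of particles on the left and lower bundles. Collecting terms gives exactly
the sums that define the spin-$k/2$ weights:
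\[
[u_{ij}+k]_k\,\Psi(\dots,\delta,\gamma,\dots)
=\sum_{\alpha,\beta}R_{\alpha\beta}^{\gamma\delta}(u_{ij})\,
\Psi(\dots,\alpha,\beta,\dots).
\]

Let $\Psi_n$ be the wave function of the DW state on the cut along the
upper and right boundaries. Starting from this state, cross all $L^2$
blocks. We obtain the sum over spin-$k/2$ configurations with DW upper and
right boundaries, in which the weight of each configuration is multiplied by
$\Psi$ of its left and lower boundaries. By \S3, this sum is the partition
function:
\begin{equation}\label{sweep}
Z^{k/2}_L=\Psi_n\prod_{1\le i,j\le L}[u_{ij}+k]_k .
\end{equation}

\medskip
\item {\bf The upper and right boundaries.}
In $\Psi_n$, the bond $e_t$ is at the top of the column $\eta_t$, so
\[
f_{e_t}(w)=\frac{[1]}{[\eta_t-w+1]}\prod_{s<t}
\frac{[\eta_s-w]}{[\eta_s-w+1]} .
\]
Regard all $\xi_s$ and $\eta_t$ as independent variables. We show, by
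induction on $n$, that
\begin{equation}\label{det}
\Psi_n=\frac{\prod_{s,t}[\eta_t-\xi_s]}
{\prod_{s<t}[\xi_t-\xi_s][\eta_s-\eta_t]}\
\det_{1\le s,t\le n}\left(\frac{[1]}{[\eta_t-\xi_s+1]_2}\right).
\end{equation}
For $n=1$, both sides are $[1]/[\eta_1-\xi_1+1]$.

After multiplication by $\prod_s[\eta_n-\xi_s+1]$, both sides are
homogeneous polynomials of degree $n-1$ in $e^{\lambda\eta_n}$ and
$e^{-\lambda\eta_n}$. On the left, this is because $\eta_n$ occurs only in
$1/[\eta_n-w_n+1]$. On the right, the determinant times
$\prod_s[\eta_n-\xi_s+1]_2$ has degree $2n-2$, and it vanishes at
$\eta_n=\eta_s$ for $s<n$, so it is divisible by
$\prod_{s<n}[\eta_s-\eta_n]$.

It is therefore enough to compare the residues of \eqref{det} at the $n$
points $\eta_n=\xi_s-1$. Both sides are visibly symmetric in the $\xi_s$,
so we need only $\eta_n=\xi_n-1$. This pole comes from the terms with
$w_n=\xi_n$ on the left, and from the $(n,n)$ entry on the right. In both
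cases, the coefficient of $1/[\eta_n-\xi_n+1]$ at the pole is
\[
[1]\prod_{s<n}\frac{[\xi_s-\xi_n+1]\,[\eta_s-\xi_n]}
{[\xi_s-\xi_n]\,[\eta_s-\xi_n+1]}
\]
times the same side of \eqref{det} for $n-1$. This proves \eqref{det}.

\end{enumerate}

No denominator in \eqref{det} vanishes when the rapidities are returned to
their stacks. Substituting \eqref{det} in \eqref{sweep}, and grouping the
brackets as in the appendix, gives \eqref{main}. \qed

\subsection*{Comments}

For $k=1$, the above is a proof of the Izergin--Korepin formula. It is also
immaterial that the stacks have equal lengths. Suppose that row $i$ has spin
$k_i/2$ and column $j$ has spin $l_j/2$, with $\sum k_i=\sum l_j=n$, and
normalize each empty vertex to weight $1$. The same five steps show that the
DW partition function is the right side of \eqref{det}, evaluated on stacks
of lengths $k_i$ and $l_j$.

\section{Example: Spin 1}\label{example}

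This section is not part of the proof. For $k=2$, the weights listed in
\cite{cfk} include
\begin{gather*}
A=[u+1][u+2],\qquad B=[u-1][u],\qquad C=[1][2],\\
X=[2][u+1],\qquad Y=[2][u],\qquad E=[u][u+1].
\end{gather*}

\subsection*{The order of a stack}

The weight $X=R_{21}^{12}$ is not affected by symmetrization. Let $v,v'$ be
the rapidity differences at the lower left and lower right vertices of its
block, and put the particle of the right bundle on the lower row. The three
configurations of the block add up to $[1][v][v']\bigl([v+1]+[v']\bigr)$,
and $\nu(u)=[u][u+1]$. Our order, $(v,v')=(u+1,u)$, gives $X=[2][u+1]$, as
it should. The opposite order would give $2[1][u+1]$.

\subsection*{The constant}

For $L=1$, we have $\kappa=-[1]^2$, and the right side of \eqref{main} is
\[
\frac{ABE}{\kappa}\,[1]^2\left(\frac1{E^2}-\frac1{AB}\right)
=[u][u+1]-[u-1][u+2]=[1][2].
\]
This is the weight $C$ of the only DW configuration.

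\subsection*{A numerical check}

For $L=2$ there are three configurations, and
\[
Z^1_2=C^2A_{12}A_{21}+C^2B_{11}B_{22}+X_{12}X_{21}Y_{11}Y_{22},
\]
where the subscripts give the row and the column. In the rational limit
$[x]\to x$, at $(x_1,x_2,y_1,y_2)=(5,0,2,9)$, this is
$1440+3456-6480=-1584$. In \eqref{main}, $\det M=-49/2332800$ and the
prefactor is $3695155200/49$. Their product is also $-1584$.

\section*{Appendix: The prefactor}

The right side of \eqref{det} is symmetric in the $\xi_s$ and in the
$\eta_t$. We may therefore list them as $x_i+p$ and $y_j+q$, in the
lexicographic order of $(i,p)$ and $(j,q)$. The matrix is then $M$.

The block $(i,j)$ contributes $\prod_{q=0}^{k-1}[u_{ij}+q]_k$ to the
numerator. Together with the factor
$[u_{ij}+k]_k=\prod_{q=0}^{k-1}[u_{ij}+q+1]$ from \eqref{sweep}, this makes
$\prod_{p=1}^{k}[u_{ij}+p]_{k+1}$.

In the denominator, the pairs taken from stacks $i<j$ contribute
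\[
\prod_{p=0}^{k-1}[x_j-x_i+p]_k\,[y_i-y_j+p]_k .
\]
For each of the $L$ values of $i$, the pairs within the stacks of $x_i$ and
$y_i$ contribute $\prod_{p<q}[q-p][p-q]=\kappa$. These are the factors in
\eqref{main}.

\end{document}
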